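\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Harnack inequality, Liouville results and symmetry for quasilinear elliptic equations and systems with a source gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\Delta_m u=u^p|\nabla u|^q$, $1<m<N$, and systems of such equations coupled through arbitrary real powers of the unknowns. We prove that if $q\ge m-1$ in each equation, then all positive solutions satisfy the Harnack inequality with a universal constant, however large the powers are. Consequently the positive entire solutions are constant. The right-hand sides may carry measurable coefficients, and so may the operators when $q\le m$. The threshold $q=m-1$ is optimal. We deduce that solutions in exterior domains have a limit at infinity, and we obtain sharp two-sided bounds at isolated singularities. Finally, for $q>m$ and $p\ge0$, we show that every positive solution of the equation in $\R^N\setminus\{0\}$ is radial, which answers a question of Bidaut-V\'eron. The proof of the Harnack inequality never differentiates the equation. It rests on a growth lemma which is uniform in the size of the source term.
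\end{abstract}

\tableofcontents

\section{Introduction}

This article is devoted to the positive solutions of the equation
\begin{equation}\label{eq}
-\Delta_m u:=-\dive(|\nabla u|^{m-2}\nabla u)=u^p|\nabla u|^q
\end{equation}
in a domain of $\R^N$, with $1<m<N$, and of systems such as
\begin{equation}\label{model}
-\Delta_{m_i}u_i=u_1^{p_{i1}}\cdots u_k^{p_{ik}}\,|\nabla u_i|^{q_i},\qquad i=1,\dots,k .
\end{equation}
Our main concern is the Harnack inequality and the Liouville property, that is, the constancy of the positive solutions in $\R^N$. We also look at the behaviour at infinity and near an isolated singularity, and at the symmetry of the solutions in $\R^N\setminus\{0\}$.

For $q=0$, the Liouville property holds below the Sobolev exponent, by the theorems of Gidas and Spruck \cite{GS} for $m=2$ and of Serrin and Zou \cite{SZ} for general $m$. Isolated singularities were described in \cite{GS,CGS} for $m=2$, and recently in \cite{XY,Y} for $m\neq2$. For $p=0$, the Liouville property holds whenever $q>m-1$, see Lions \cite{Li} and \cite{BGV14}.

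When both factors are present, there is a first range of exponents, $(N-m)p+(N-1)q<N(m-1)$, in which Liouville theorems hold for supersolutions and for very general operators \cite{MP,F09}. The difficult range is
\begin{equation}\label{super}
(N-m)p+(N-1)q>N(m-1).
\end{equation}
For $m=2$, its study was begun by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV19} and continued in \cite{MW,Lu}. Filippucci, Pucci and Souplet \cite{FPS} treated bounded solutions when $q>m=2$, for the equation and for some systems. Bidaut-V\'eron \cite{BV} then proved the Liouville property for \eqref{eq} when $q\ge m$ and $p\geq 0$, with no bound on the solution, and asked whether it holds for every $p>0$ when $m=2$ and $1\le q<2$. This was recently settled by Wu, Yan and Zhu, who also classified the solutions on the second critical curve \cite{WYZ2}.

\medskip
\noindent{\bf Theorem} \cite{WYZ1}. {\it Let $q>0$ and $p\in\R$. Positive $C^1$ solutions of \eqref{eq} in $\R^N$ are constant if $q\ge m-1$, or if $q<m-1$ and $p+q+1-m<\frac{(m-1)(m-q)^2}{(N-m)(m-1-q)}$.}
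\medskip

These results in the range \eqref{super} are proved by differentiating the equation and studying an auxiliary function of $u$ and $|\nabla u|$. Such a method needs smooth coefficients, and it is hard to adapt to coupled equations. For systems, the results known to us concern either supersolutions with small exponents \cite{F13} or bounded solutions \cite{FPS}.

We show that, as soon as $q\ge m-1$, this structure is not needed. The Liouville property follows from a Harnack inequality which holds for all powers, for measurable coefficients, and for any number of equations. Let $k\ge1$, $1<m_i<N$ and $\Lambda\ge1$. For $U=(u_1,\dots,u_k)$ we consider the system
\begin{equation}\label{sys}
-\dive\A_i(x,\nabla u_i)=\B_i,\qquad
\Lambda^{-1}F_i(U)|\nabla u_i|^{q_i}\le\B_i\le\Lambda F_i(U)|\nabla u_i|^{q_i},
\end{equation}
$i=1,\dots,k$. Here $\B_i$ is a measurable function of $x$, and $\A_i$ is a Carath\'eodory vector field with
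\begin{equation}\label{ell}
\A_i(x,\xi)\cdot\xi\ge|\xi|^{m_i},\qquad|\A_i(x,\xi)|\le\Lambda|\xi|^{m_i-1}.
\end{equation}
The functions $F_i:(0,\infty)^k\to(0,\infty)$ are continuous and satisfy the doubling condition
\begin{equation}\label{doub}
F_i(s_1,\dots,s_k)\le\Lambda F_i(t_1,\dots,t_k)\quad\text{whenever }\ \tfrac12\le s_j/t_j\le2\ \text{ for all }j.
\end{equation}
Products of arbitrary real powers are admissible, and so are sums of such products. No monotonicity is required of $\A_i$ or $F_i$. A \emph{positive solution} has positive continuous components $u_i\in W^{1,m_i}_{loc}$ and satisfies \eqref{sys} in the sense of distributions. Our assumption is the following.

\medskip
\noindent{\bf (H)} For each $i$, either $m_i-1\le q_i\le m_i$, or else $q_i>m_i$, $\A_i(x,\xi)=|\xi|^{m_i-2}\xi$ and $u_i\in C^1$.
\medskip

The main result of the paper is this.

\begin{theorem}\label{harnack}
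Assume \eqref{ell}, \eqref{doub} and {\rm (H)}. There is a constant $C$, depending only on $N$, $k$, $\Lambda$ and the exponents $m_j,q_j$, such that every positive solution of \eqref{sys} in a ball $B_{2R}$ satisfies
\[
\sup_{B_R}u_i\le C\inf_{B_R}u_i,\qquad i=1,\dots,k.
\]
\end{theorem}

In contrast with the classical inequalities of Serrin \cite{Se} and Trudinger \cite{Tr}, the constant depends neither on $R$, nor on the size of $U$, nor on the size of the $F_i$.

\begin{theorem}\label{liouville}
Under the same assumptions, every positive solution of \eqref{sys} in $\R^N$ is constant. In particular, if $q_i\ge m_i-1$ for all $i$, then the positive $C^1$ solutions of \eqref{model} in $\R^N$ are constant, for any real matrix $(p_{ij})$.
\end{theorem}

For the single equation \eqref{eq} the conclusion is that of \cite{BV,WYZ1}, with a different and shorter proof. For systems it appears to be new even when all the operators are Laplacians. The assumptions are sharp, as we show in Section \ref{radial}. If $q<m-1$, both theorems fail for every $p$ satisfying \eqref{super}. If $q>m$, Theorem \ref{liouville} fails for weak solutions which are not $C^1$.

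Next we turn to asymptotics. For \eqref{eq} with $q>m$ and $p\ge0$, it was shown in \cite{BV} that solutions in an exterior domain are bounded, but the existence of a limit was left open in general.

\begin{theorem}\label{exterior}
Under the assumptions of Theorem \ref{harnack}, each component of a positive solution of \eqref{sys} in $\R^N\setminus\overline B_{r_0}$ has a finite limit as $|x|\to\infty$.
\end{theorem}

At an isolated singularity we obtain an alternative of Gidas--Spruck type, with no upper restriction on $p$.

\begin{theorem}\label{isolated}
Let $k=1$, $F(u)=u^p$, $p\ge0$ and $m-1\le q<m$, and assume \eqref{super} and \eqref{ell}. Let $u$ be a positive solution of \eqref{sys} in $B_{r_0}\setminus\{0\}$. Then either $u$ extends to a positive solution in $B_{r_0}$, or there are $C_1,C_2>0$ such that, near $0$,
\begin{equation}\label{twoside}
C_1|x|^{-\gamma}\le u(x)\le C_2|x|^{-\gamma},\qquad\gamma=\frac{m-q}{p+q+1-m}.
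\end{equation}
\end{theorem}

Finally we answer the question raised in the introduction of \cite{BV}, where it is stated as open even for $p=0$.

\begin{theorem}\label{symmetry}
Let $q>m$ and $p\ge0$. Then every positive $C^1$ solution of \eqref{eq} in $\R^N\setminus\{0\}$ is radially symmetric.
\end{theorem}

These solutions are therefore the ones described in \cite[Theorem 1.4]{BV}. The case $q=m$ was solved in \cite[Theorem 2.1]{BV}. We make no claim about symmetry when $q<m$.

Section \ref{ideas} explains the method and collects the tools. Theorems \ref{harnack} to \ref{isolated} are proved in Section \ref{proofs}. Section \ref{radial} contains the radial counterexamples, and Section \ref{sym} the proof of Theorem \ref{symmetry}.

\section{Main arguments of the proofs}\label{ideas}

\subsection{Ideas in the case $m=2$}

Consider first $-\Delta u=\theta|\nabla u|^q$ with $1\le q<2$ and a constant $\theta>0$. Suppose that $u(0)=1$ and that $0<u\le1+\eta$ in a ball of fixed large radius, with $\eta$ small. We claim that $u\ge3/4$ in $B_1$, for a choice of $\eta$ which does not depend on $\theta$. The strength of the source term at the scale $\rho$ is measured by $\theta\rho^{2-q}$.

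At the scales where this number is bounded, the source is a drift term, because $q\ge1$. The classical Harnack inequality for $1+\eta-u$ then shows that $u$ is close to $1$. At the scales where it is large, the source itself prevents $u$ from dropping by more than a negative power of $\theta\rho^{2-q}$ between the radii $\rho$ and $2\rho$. These losses form a convergent geometric series, and the claim follows.

Now let $u$ solve \eqref{eq} and be very large at a point $x$, compared with its infimum. Let $r$ be the distance from $x$ to the set $\{u\le u(x)/2\}$. Since $u$ is superharmonic, $r$ is small. If $u$ stayed below $(1+\eta)u(x)$ within a distance $Cr$ of $x$, then $u^p$ would be comparable to a constant $\theta$ there, and the claim would contradict the definition of $r$. Hence there is a nearby point where $u$ is larger by the factor $1+\eta$. Repeating this, we find that $u$ is unbounded on a compact set, which is absurd. This last step is the classical one of Krylov and Safonov \cite{KS} and of DiBenedetto and Trudinger \cite{DT}. What matters here is that nothing need be known about $\theta$.

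For a system, wherever one component is comparable to a constant, the others solve a system with one equation less. So we can argue by induction on $k$.

\subsection{Some tools}

Let $\A$ satisfy \eqref{ell} with exponent $m$, and write $\LL w=-\dive\A(x,\nabla w)$. Functions are continuous and belong to $W^{1,m}_{loc}$. Throughout,
\[
\sigma=q+1-m,\qquad\kappa=\frac{N-m}{m-1}.
\]
The class \eqref{ell} is preserved by rescaling $x$ and $w$. If $w=c-u$, then $\widetilde\LL w=-\LL u$, where $\widetilde\LL$ corresponds to the field $-\A(x,-\xi)$, which also satisfies \eqref{ell}. Testing with $\varphi\min\{(w-c)_+/\varepsilon,1\}$, $\varphi\geq0$, and letting $\varepsilon\to0$, we see that
\begin{equation}\label{trunc}
\LL w\le g\quad\Longrightarrow\quad\LL(w-c)_+\le g\,\mathbf 1_{\{w>c\}}.
\end{equation}

We use the following estimates of Trudinger \cite[Theorems 1.2 and 1.3]{Tr}. Small exponents in (ii) are reached by the usual interpolation argument.

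\begin{lemma}\label{tru}
Let $0\le w\le h$.

\noindent{\rm(i)} If $\LL w\ge-K\left(r^{-1}|\nabla w|^{m-1}+h^{-1}|\nabla w|^m\right)$ in $B_{4r}$, then
\[
\Big(\fint_{B_{2r}}w^{m-1}\Big)^{\frac1{m-1}}\le C(N,m,\Lambda,K)\inf_{B_r}w.
\]
{\rm(ii)} If $\LL w\le0$ in $B_{r'}$, $r<r'$ and $\tau>0$, then
\[
\sup_{B_r}w\le C(N,m,\Lambda,\tau,r'/r)\Big(\fint_{B_{r'}}w^\tau\Big)^{1/\tau}.
\]
\end{lemma}

Here are two consequences. First, if $u>0$ and $\LL u\ge0$ in $B_{4R}$, and if $u\ge t$ on a ball $B_r(x)\subset B_{2R}$, then (i) applied to $\min\{u,t\}$ gives
\begin{equation}\label{spread}
\inf_{B_R}u\ge c\,t\,(r/R)^{\frac N{m-1}},\qquad c=c(N,m,\Lambda)>0.
\end{equation}
Second, under (H) each component $u$ of a solution satisfies, locally, $0\le\LL u\le C(|\nabla u|^{m-1}+|\nabla u|^m)$. Hence it obeys the strong maximum and minimum principles.

The next lemma exploits the lower bound on the source term, by means of test functions in the spirit of \cite{MP}.

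\begin{lemma}\label{step}
Let $m-1\le q\le m$ and $\theta>0$. Suppose that $0\le w\le h$ and $\LL w+\theta|\nabla w|^q\le0$ in $B_{8\rho}$, and that $w=0$ in $B_\rho$. Then
\[
\sup_{B_{2\rho}}w\le C(N,m,q,\Lambda)\,h\left(\theta h^\sigma\rho^{m-q}\right)^{-\delta},\qquad\delta=\frac{m-1}{mq}.
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $w(\rho\,\cdot)/h$ replaces $\theta$ by $\theta h^\sigma\rho^{m-q}$, so we may take $h=\rho=1$. Below, $\zeta$ denotes suitable cut-off functions. Testing with $w\zeta^m$ gives $\int_{B_5}|\nabla w|^m\le C$. Testing with $\zeta$ then gives
\[
\theta\int_{B_4}|\nabla w|^q\le C\int_{B_5}|\nabla w|^{m-1}\le C.
\]
Testing with $w\zeta$ and using H\"older's inequality, we get
\[
\int_{B_3}|\nabla w|^m\le C\int_{B_4}|\nabla w|^{m-1}\le C\theta^{-\frac{m-1}q}.
\]
Since $w$ vanishes in $B_1$, Poincar\'e's inequality gives the same bound for $\int_{B_3}w^m$. We conclude by Lemma \ref{tru}(ii) with $\tau=m$.
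\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{A uniform growth lemma}

In the next statement it is essential that $\eta$ is independent of $\theta$, and that $\lambda$ is independent of $\Lambda$.

\begin{proposition}\label{flat}
Let $k=1$ and assume \eqref{ell} and {\rm(H)}. There exist $\lambda=\lambda(N,m)\ge8$ and $\eta=\eta(N,m,q,\Lambda)\in(0,\frac1{16}]$ with the following property. Let $u$ be a positive solution of \eqref{sys} in $B_{\lambda r}(x_0)$, where $F$ is a constant $\theta>0$. If $u\le(1+\eta)u(x_0)$ in this ball, then $u\ge\frac34u(x_0)$ in $B_r(x_0)$.
\end{proposition}

\begin{proof}
After a rescaling, which changes the value of $\theta$, we may assume that $x_0=0$, $r=1$ and $u(0)=1$. The function $w=1+\eta-u$ satisfies $0\le w\le2$, $w(0)=\eta$ and
\begin{equation}\label{weq}
-\Lambda\theta|\nabla w|^q\le\widetilde\LL w\le-\Lambda^{-1}\theta|\nabla w|^q\qquad\text{in }B_\lambda.
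\end{equation}
Set $\omega(\rho)=\sup_{B_\rho}w$. The conclusion holds in particular if $\omega(1)\le\frac14$. We shall choose first a large number $L=L(N,m,q,\Lambda)$, and then $\eta$. The value of $\lambda$ is fixed in case (v), and the other cases only use $\lambda\ge8$.

\smallskip
\noindent(i) \emph{The case $q\le m$, $\theta\le L$.} More generally, let $\rho\le1$ be such that $\theta\rho^{m-q}\le L$. As $0\le\sigma\le1$,
\[
\theta|\xi|^q=\theta\rho^{m-q}\,\rho^{-1}|\xi|^{m-1}(\rho|\xi|)^\sigma\le L\left(\rho^{-1}|\xi|^{m-1}+|\xi|^m\right).
\]
By \eqref{weq}, both parts of Lemma \ref{tru} apply to $w$ in $B_{4\rho}$. Hence, for $\eta$ small,
\begin{equation}\label{start}
\omega(\rho)\le C(L)\inf_{B_\rho}w\le C(L)\eta\le\tfrac18 .
\end{equation}
If $\theta\le L$, we take $\rho=1$.

\smallskip
\noindent(ii) \emph{The case $q<m$, $\theta>L$.} Let $J\ge1$ be the least integer such that $\theta2^{-J(m-q)}\le L$, and set $\rho_j=2^{j-J}$. Then \eqref{start} holds for $\rho=\rho_0$, and $\theta\rho_j^{m-q}\ge\frac12L2^{j(m-q)}$. For $0\le j<J$, by \eqref{trunc}, Lemma \ref{step} applies to $(w-\omega(\rho_j))_+$ with $h=2$ and $\rho=\rho_j$. It gives
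\[
\omega(\rho_{j+1})\le\omega(\rho_j)+C\left(L2^{j(m-q)}\right)^{-\delta}.
\]
Summing over $j$, we get $\omega(1)\le\frac18+CL^{-\delta}\le\frac14$ for $L$ large.

\smallskip
\noindent(iii) \emph{The case $q=m$, $\theta>L$.} For $a>0$ put $g=ae^{au}$. The field $\A_a(x,\xi)=g^{m-1}\A(x,\xi/g)$ satisfies \eqref{ell}, and
\[
-\dive\A_a(x,\nabla e^{au})=g^{m-1}\big(\B-(m-1)a\,\A(x,\nabla u)\cdot\nabla u\big).
\]
The right-hand side is nonnegative for $a=a_1:=\theta/((m-1)\Lambda^2)$, and nonpositive for $a=a_2:=\Lambda^3a_1$. We apply Lemma \ref{tru}(ii) to $e^{a_2u}$ with $\tau=(m-1)\Lambda^{-3}$, and then Lemma \ref{tru}(i) to $e^{a_1u}$:
\[
e^{a_2}\le C\Big(\fint_{B_2}e^{(m-1)a_1u}\Big)^{\frac{\Lambda^3}{m-1}}\le C\inf_{B_1}e^{a_2u}.
\]
Thus $\inf_{B_1}u\ge1-C/\theta\ge\frac34$ for $L$ large.

\smallskip
\noindent(iv) \emph{The case $q>m$, $\theta>L$.} We use the Morrey estimate of Dall'Aglio and Porretta \cite{DP}. Let $\zeta$ be a cut-off function and $\ell=q/\sigma$. Testing with $\zeta^\ell$ yields
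\[
\theta\int|\nabla u|^q\zeta^\ell\le C\Big(\int|\nabla u|^q\zeta^\ell\Big)^{\frac{m-1}q}\Big(\int|\nabla\zeta|^\ell\Big)^{\frac\sigma q}.
\]
Hence $\fint_{B_\rho(y)}|\nabla u|\le C(\theta\rho)^{-1/\sigma}$ whenever $B_{2\rho}(y)\subset B_8$. Since $\sigma>1$, Morrey's lemma shows that the oscillation of $u$ in $B_1$ is at most $C\theta^{-1/\sigma}$. This is less than $\frac14$ for $L$ large.

\smallskip
\noindent(v) \emph{The case $q>m$, $\theta\le L$.} Now $w\in C^1$ and $0\le\Delta_mw\le\Lambda L|\nabla w|^q$. We claim that, if $\eta$ is small in terms of $\lambda,\Lambda,L,m,q$, then
\begin{equation}\label{abp}
|\{w\le2\eta\}\cap B_{4\rho}|\ge c(N,m)|B_{4\rho}|\qquad\text{for }1\le\rho\le\lambda/8.
\end{equation}
We slide paraboloids of small opening, as in Savin \cite{Sa}. Let $a=\eta/\rho^2$. For $y\in\overline B_\rho$, the function $w(x)+\frac a2|x-y|^2$ is at most $\frac32\eta$ at $0$, and at least $\frac92\eta$ on $\partial B_{4\rho}$. So its minimum over $\overline B_{4\rho}$ is attained in the interior. Let $S\subset B_{4\rho}$ be the compact set of all these minimum points, as $y$ varies. On $S$ we have $w\le2\eta$ and $|\nabla w|\le5a\rho\le5\eta$. The map $T(x)=x+a^{-1}\nabla w(x)$ sends $S$ onto $\overline B_\rho$.

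On $S\cap\{\nabla w=0\}$, the map $T$ is the identity. In the open set $\{\nabla w\ne0\}$, the equation is locally uniformly elliptic with a locally bounded right-hand side. Hence $w\in W^{2,s}_{loc}$ there for every $s<\infty$ \cite{GT}. In particular, in this set $T$ is differentiable a.e.\ and satisfies the area formula \cite{MM}. At almost every point of $S\cap\{\nabla w\neq0\}$ we have $DT=I+a^{-1}D^2w\ge0$ and, with $e=\nabla w/|\nabla w|$,
\[
\Delta w+(m-2)D^2w(e,e)\le\Lambda L|\nabla w|^{1+\sigma}\le5\lambda\Lambda L(5\eta)^\sigma a\le a,
\]
provided that $\eta$ is small. Therefore $\min\{1,m-1\}\operatorname{tr}DT\le N+m-1$, and so $\det DT\le C(N,m)$. It follows that $|B_\rho|\le C(N,m)|S|$, which proves \eqref{abp}.

The function $\omega(8\rho)-w$ is nonnegative and $m$-superharmonic in $B_{8\rho}$. By Lemma \ref{tru}(i) and \eqref{abp}, there is $c_0=c_0(N,m)\in(0,1)$ such that $\omega(8\rho)-\omega(2\rho)\ge c_0(\omega(8\rho)-2\eta)$. Equivalently,
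\[
\omega(2\rho)-2\eta\le(1-c_0)\big(\omega(8\rho)-2\eta\big).
\]
Fix $n=n(N,m)\ge1$ with $2(1-c_0)^n\le\frac18$, and set $\lambda=2\cdot4^n$. Using the last inequality for $\rho=1,4,\dots,4^{n-1}$, we obtain $\omega(2)\le2\eta+\frac18\le\frac14$.
\end{proof}

\subsection{Proof of the Harnack inequality and of the Liouville property}

\begin{proof}[Proof of Theorem \ref{harnack}]
We argue by induction on $k$. Assume that the theorem holds for systems of $k-1$ equations, with any value of $\Lambda$. For $k=1$ this assumption is empty. All constants below depend only on the quantities listed in the statement.

It is enough to consider $u=u_1$, and we write $m=m_1$. By a covering argument, we may suppose that $U$ is a solution in $B_{8R}$. Let $\mu=\inf_{B_R}u$, and let $K>2$ be a large constant, to be fixed.

\smallskip
\noindent\emph{Step 1.} Let $x\in B_{2R}$ be such that $t:=u(x)\ge K\mu$, and let $r$ be the distance from $x$ to the set $\{u\le t/2\}$. This set meets $B_R$, so $0<r\le3R$. We have $u\ge t/2$ in the ball $B_{r/2}(x)\subset B_{4R}$. By \eqref{spread}, with $2R$ in place of $R$,
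\begin{equation}\label{small}
r\le C_1R\,(\mu/t)^\alpha,\qquad\alpha=\frac{m-1}N.
\end{equation}
Let $\lambda$ be given by Proposition \ref{flat}. We take $K$ so large that $16\lambda C_1K^{-\alpha}<1$. Then $B_{16\lambda r}(x)\subset B_{3R}$, and a second use of \eqref{spread} gives a constant $c_1>0$ such that
\[
u\ge c_1t\qquad\text{in }B_{4\lambda r}(x).
\]

\noindent\emph{Step 2.} We claim that there is a constant $\eta>0$, independent of $K$, such that
\begin{equation}\label{grow}
\sup_{B_{4\lambda r}(x)}u>(1+\eta)t.
\end{equation}
We may assume that $u\le2t$ in $B_{4\lambda r}(x)$, since otherwise \eqref{grow} holds for every $\eta\le1$. Then $u$ is comparable to $t$ in this ball. By \eqref{doub}, $(u_2,\dots,u_k)$ solves there a system of type \eqref{sys}, with the functions $F_i(t,\cdot)$ and a larger constant $\Lambda'$. By the induction hypothesis, $u_j$ is comparable to $u_j(x)$ in $B_{2\lambda r}(x)$, for $j=2,\dots,k$. Using \eqref{doub} again, we see that $F_1(U)$ is comparable to the number $\theta=F_1(U(x))$ in $B_{2\lambda r}(x)$.

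Thus $u$ solves the scalar problem \eqref{sys} in $B_{2\lambda r}(x)$, with $F\equiv\theta$ and a constant $\Lambda''$ which depends only on the data. Let $\eta$ be the number which Proposition \ref{flat} associates with $\Lambda''$. If \eqref{grow} were false, the proposition would give $u\ge\frac34t$ in $B_{2r}(x)$. This contradicts the definition of $r$.

\smallskip
\noindent\emph{Step 3.} We now require in addition that
\[
4\lambda C_1K^{-\alpha}\sum_{j\ge0}(1+\eta)^{-j\alpha}<1.
\]
Suppose that $u(x_0)\ge K\mu$ for some $x_0\in B_R$. By \eqref{small} and \eqref{grow}, we can construct inductively points $x_j$ such that
\[
u(x_j)\ge K(1+\eta)^j\mu,\qquad|x_{j+1}-x_j|\le4\lambda C_1RK^{-\alpha}(1+\eta)^{-j\alpha}.
\]
The choice of $K$ keeps all these points in $B_{2R}$, so the construction never stops. This is impossible, because $u$ is continuous on $\overline B_{2R}$. Hence $\sup_{B_R}u\le K\mu$.
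\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Letting $R\to\infty$ in Theorem \ref{harnack}, we find that each $u_i$ lies between two positive constants. Hence so does each $F_i(U)$. Let $l_i=\inf_{\R^N}u_i$ and $\varepsilon>0$. Then $u_i-l_i+\varepsilon$ is a positive solution of the scalar problem \eqref{sys} with $F\equiv1$, for a constant $\Lambda$ which does not depend on $\varepsilon$. Theorem \ref{harnack} gives $\sup_{\R^N}(u_i-l_i)\le C\varepsilon$. Therefore $u_i\equiv l_i$.
\end{proof}

\subsection{Asymptotic behaviour near $\infty$}

From now on, for a given function $u$, we set
\[
\mu(r)=\min_{|x|=r}u,\qquad M(r)=\max_{|x|=r}u.
\]
Since $N\ge2$, annuli are connected. By a chain of balls, Theorem \ref{harnack} gives the Harnack inequality on annuli with a fixed ratio of radii, uniformly in the scale.

\begin{proof}[Proof of Theorem \ref{exterior}]
Let $u=u_i$ and $m=m_i$. We first show that $\mu(R)$ is bounded as $R\to\infty$. Put $t=\mu(R)/2$. Define $w=(t-u)_+$ for $r_0<|x|<R$, and $w=0$ for $|x|\ge R$. By \eqref{trunc}, $\widetilde\LL w\le0$. Fix a smooth function $0\le\zeta\le1$ which vanishes in $B_{2r_0}$ and equals $1$ outside $B_{3r_0}$. Testing with $w\zeta^m$, we get $\int|\nabla(\zeta w)|^m\le Ct^m$. By Sobolev's inequality,
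\[
|\{\zeta w\ge t/2\}|\le C_1,
\]
with $C_1$ independent of $R$. Fix $r_2$ such that $|B_{r_2}\setminus B_{3r_0}|>C_1$. If $R>r_2$, then $u>t/2$ at some point of this annulus. Hence $\mu(R)\le4\sup_{B_{r_2}\setminus B_{3r_0}}u$.

Thus $l=\liminf_{|x|\to\infty}u$ is finite. Choose $R_n\uparrow\infty$ with $\mu(R_n)\to l$, and let $\varepsilon>0$. For $n$ large, $u-l+\varepsilon$ is positive in $\{R_n/2<|x|<2R_n\}$. In this annulus $F_i(U)$ is comparable to a constant, uniformly in $n$, by Theorem \ref{harnack} and \eqref{doub}. So Theorem \ref{harnack} also applies to $u-l+\varepsilon$, and gives
\[
M(R_n)-l+\varepsilon\le C\big(\mu(R_n)-l+\varepsilon\big),
\]
with $C$ independent of $n$ and $\varepsilon$. It follows that $M(R_n)\to l$. The maximum principle in the annuli $\{R_n<|x|<R_{n+1}\}$ now shows that $\limsup_{|x|\to\infty}u\le l$.
\end{proof}

\begin{remark}
The constant in Theorem \ref{harnack} does not change when $F_i$ is multiplied by a positive number. So the above proof remains valid if $F_i(U)$ is replaced by $(1+|x|)^{a_i}F_i(U)$, for any real numbers $a_i$. By the maximum and minimum principles, Theorem \ref{liouville} then holds for these weighted systems as well.
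\end{remark}

\subsection{Behaviour near an isolated singularity}

\begin{proof}[Proof of Theorem \ref{isolated}]
Condition \eqref{super} means that $p+\sigma>0$ and $\gamma<\kappa$. Note that $\gamma(p+\sigma)=m-q\in(0,1]$. Set $r_1=r_0/32$. In this proof the constants may depend on $u$. If $\zeta$ is a cut-off function supported in the punctured ball and $u\le h$ on its support, then testing with $(h-u)\zeta^m$ gives
\begin{equation}\label{cacc}
\int\zeta^m|\nabla u|^m\le Ch^m\int|\nabla\zeta|^m.
\end{equation}

\noindent\emph{Step 1: bounded solutions.} Suppose that $u$ is bounded near $0$. A point has zero $m$-capacity, so \eqref{cacc} shows that $u\in W^{1,m}(B_{r_1})$. Then $\B\in L^1(B_{r_1})$, and the same cut-off functions show that the equation holds across $0$. By \cite{Tr}, $u$ is continuous, and it is positive by Lemma \ref{tru}(i).

From now on $u$ is unbounded near $0$. By the Harnack inequality on spheres and the minimum principle on annuli, $u(x)\to\infty$ as $x\to0$. The minimum principle then gives $u\ge\mu(\rho)$ in $B_\rho\setminus\{0\}$, so $\mu$ is nonincreasing.

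\smallskip
\noindent\emph{Step 2: the upper bound.} Let $\rho\le r_1$ and $y(\rho)=\rho^\gamma\mu(\rho)$. By the Harnack inequality, $u\ge c\mu(\rho)$ in $B_{8\rho}\setminus\{0\}$. We apply Lemma \ref{step} to $(\mu(\rho)-u)_+$, which vanishes in $B_\rho$, with $h=\mu(\rho)$ and $\theta=c\mu(\rho)^p$. With $\delta'=\delta(p+\sigma)$, this gives
\[
\mu(2\rho)\ge\big(1-C_0\,y(\rho)^{-\delta'}\big)\mu(\rho).
\]
Choose $L$ so large that the factors of $\prod_{j\ge0}\big(1-C_0(2^{j\gamma-1}L)^{-\delta'}\big)$ are positive and the product is at least $\frac12$. Suppose that $y(\rho)\ge L$. By induction on $j$, as long as $2^j\rho\le2r_1$, we have $\mu(2^j\rho)\ge\frac12\mu(\rho)$ and $y(2^j\rho)\ge2^{j\gamma-1}L$. Hence $\mu(\rho)\le2\mu(r_1)$, which is false for small $\rho$. So $y(\rho)<L$ for small $\rho$, and the Harnack inequality gives the upper bound in \eqref{twoside}.

\smallskip
\noindent\emph{Step 3: a lower bound for the flux.} We use differential inequalities on level sets, as in \cite{Ta,ALT}. For $t\ge t_0:=M(r_1)$, set
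\[
\Omega_t=\{x:0<|x|<r_1,\ u(x)>t\},\qquad\varrho(t)=|\Omega_t|^{1/N}>0.
\]
Let $\nu$ and $\beta$ be the images under $u:\Omega_{t_0}\to(t_0,\infty)$ of the measures $\A(x,\nabla u)\cdot\nabla u\,dx$ and $\B\,dx$. Testing with $\varphi(u)$, where $\varphi\in C_c^\infty(t_0,\infty)$, we find $\int\varphi'\,d\nu=\int\varphi\,d\beta$. The measure $\beta$ is absolutely continuous, because $\nabla u=0$ a.e.\ on the inverse image of a null set. Hence $d\nu=\Phi\,dt$ and $d\beta=-\Phi'\,dt$, where $\Phi\ge0$ is nonincreasing and locally absolutely continuous.

On the set $\Omega_t\setminus\Omega_{t+s}$ we apply H\"older's inequality to $\int|\nabla u|$ and to $\int\B$. We bound the first integral from below by the coarea formula and the isoperimetric inequality. Dividing by $s$ and letting $s\to0$, we obtain for a.e.\ $t$
\[
\varrho^{N-1}\le C\Phi^{\frac1m}\big(\varrho^{N-1}|\varrho'|\big)^{1-\frac1m},\qquad
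|\Phi'|\le Ct^p\,\Phi^{\frac qm}\big(\varrho^{N-1}|\varrho'|\big)^{1-\frac qm}.
\]
Therefore $\Phi>0$, and
\[
\varrho^{N-1}\le C\Phi|\varrho'|^{m-1},\qquad|\Phi'|\le Ct^p\,\Phi\,|\varrho'|^{m-q}.
\]
The first inequality can be written $\Phi^{-1/(m-1)}\le C(\varrho^{-\kappa})'$. We integrate both over $(t,2t)$. For the second one we use Jensen's inequality, which applies because $m-q\le1$. We get
\begin{equation}\label{two}
t^{m-1}\varrho(2t)^{N-m}\le C\Phi(t),\qquad\log\frac{\Phi(t)}{\Phi(2t)}\le Ct^{p+\sigma}\varrho(t)^{m-q}.
\end{equation}
For $j\ge1$ set
\[
t_j=2^jt_0,\qquad e_j=t_j^{1/\gamma}\varrho(t_j),\qquad\phi_j=t_j^b\,\Phi(t_j),\qquad\text{where }b=(m-1)\Big(\frac\kappa\gamma-1\Big)>0.
\]
Then \eqref{two} reads
\[
e_{j+1}^{N-m}\le C\phi_j,\qquad\phi_{j+1}\ge2^b\exp\big(-Ce_j^{m-q}\big)\phi_j.
\]
By Step 2 the sequence $(e_j)$ is bounded, so $\phi_{j+1}\ge c\phi_j$ for all $j$. Moreover there is $\varepsilon>0$ such that $\phi_j\le\varepsilon$ implies $\phi_{j+2}\ge\phi_{j+1}$. Hence $\phi_{j+2}\ge\min\{c^2\varepsilon,\phi_{j+1}\}$ for all $j$, and $\inf_j\phi_j>0$. Since $\Phi$ is monotone,
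\begin{equation}\label{flux}
\Phi(t)\ge c\,t^{-b}\qquad\text{for large }t.
\end{equation}

\noindent\emph{Step 4: the lower bound.} Let $r$ be small and $t=M(r)$. By the maximum principle, $\Omega_t\subset B_r$. Let $\zeta_1=\min\{(u-t)_+/t,1\}$ in $B_{r_1}$, extended by $0$. Let $\zeta_2$ be a standard cut-off function equal to $1$ in $B_r$ and supported in $B_{2r}$. Then $\zeta_2-\zeta_1$ is a nonnegative test function which vanishes near $0$. Thus
\[
\Phi(2t)\le\frac1t\int_t^{2t}\Phi=\int\A(x,\nabla u)\cdot\nabla\zeta_1\le\int\A(x,\nabla u)\cdot\nabla\zeta_2\le Ct^{m-1}r^{N-m}.
\]
In the last step we used \eqref{cacc} and the bound $u\le Ct$ on $\{r/2\le|x|\le3r\}$. Since $b+m-1=(N-m)/\gamma$, comparison with \eqref{flux} gives $M(r)\ge cr^{-\gamma}$. The Harnack inequality completes the proof.
\end{proof}

\section{Radial case: optimality of the assumptions}\label{radial}

The following explicit solutions concern the equation
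\begin{equation}\label{Veq}
-\Delta_mu=V(x)u^p|\nabla u|^q\qquad\text{in }\R^N,
\end{equation}
where $V$ is continuous and lies between two positive constants. This is a particular case of \eqref{sys}.

\begin{proposition}
{\rm(i)} If $0\le q<m-1$ and \eqref{super} holds, then for some such $V$, equation \eqref{Veq} has a positive $C^1$ solution which tends to $0$ at infinity.

\noindent{\rm(ii)} If $q>m$ and $p\in\R$, then for some such $V$, equation \eqref{Veq} has a nonconstant, bounded, positive weak solution in $C(\R^N)\cap W^{1,q}_{loc}(\R^N)$, which is smooth outside the origin.
\end{proposition}

\begin{proof}
For a decreasing radial function with $W=-u'$, we have
\[
-\Delta_mu=\frac{W^{m-1}}r\Big(N-1+(m-1)\frac{rW'}W\Big).
\]

(i) Define $\gamma$ as in \eqref{twoside}, so that $0<\gamma<\kappa$. Let $a=\frac{m-q}{m-1-q}>1$ and $u=(1+r^a)^{-\gamma/a}$. Then $W=\gamma r^{a-1}(1+r^a)^{-1-\gamma/a}$ and $ru^pW^\sigma=\gamma^\sigma$. So \eqref{Veq} holds with
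\[
\gamma^\sigma V=N-1+(m-1)\Big(a-1-(a+\gamma)\frac{r^a}{1+r^a}\Big).
\]
This function is bounded, and it is at least $(m-1)(\kappa-\gamma)>0$.

(ii) This is a radial solution of the Hamilton--Jacobi equation, see \cite[Section 5]{BV}. Take
\[
W=\Big(\frac{\sigma r}{(N-1)\sigma-m+1}+r^{(\kappa+1)\sigma}\Big)^{-1/\sigma},\qquad u=1+\int_r^\infty W.
\]
Then $-\Delta_mu=W^q$ for $r>0$, and $u$ is bounded because $1/\sigma<1<\kappa+1$. Since $q/\sigma<m<N$, the function $W^q$ is integrable near $0$ in $\R^N$, and $r^{N-1}W^{m-1}\to0$ as $r\to0$. So the equation holds across the origin, and we take $V=u^{-p}$.
\end{proof}

\section{The case $q>m$: radial symmetry}\label{sym}

Let $u$ be a positive $C^1$ solution of \eqref{eq} in $\R^N\setminus\{0\}$, with $q>m$ and $p\ge0$. We use two facts from \cite{BV}. First, $u$ extends continuously to the origin, and $u\le u(0)$ \cite[Theorem 1.3]{BV}. Second, $u^{p+1}|\nabla u|^{q-m}$ is bounded in $\{|x|\ge1\}$. This gradient bound is established in the proof of \cite[Theorem 1.2]{BV}. By the minimum principle, $u\ge\mu(r)$ in $B_r$, so $\mu$ is nonincreasing.

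\begin{lemma}\label{ratio}
The continuous function $H=M/\mu$ tends to $1$ at $0$ and at $\infty$.
\end{lemma}

\begin{proof}
The limit at $0$ follows from the continuity of $u$. As $r\to\infty$, the functions $u_r(x)=u(rx)/\mu(r)$ are bounded above and away from $0$ on compact subsets of $\R^N\setminus\{0\}$, by Theorem \ref{harnack}. On these sets they satisfy $0\le-\Delta_mu_r\le C|\nabla u_r|^m/u_r$. Hence they are bounded in $C^{1,\alpha}_{loc}$ for some $\alpha>0$, by \cite{To}. Since $u$ is bounded and $q>m$,
\[
-\Delta_mu_r=\mu(r)^{p+\sigma}r^{m-q}\,u_r^p|\nabla u_r|^q\longrightarrow0
\]
locally uniformly. So every limit of $(u_r)$ is a positive $m$-harmonic function in $\R^N\setminus\{0\}$. Such a function has the form $c_1|x|^{-\kappa}+c_2$ \cite{KV}, and is therefore radial. Thus $H(r)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetry}]
We use a sliding argument in the spirit of \cite{BN}, along a family of dilations which turn $u$ into a strict subsolution. Let $d=(p+\sigma+1)/(q-m)$. For $\tau\in(0,1)$ and $Q\in O(N)$, the function $v(x)=\tau u(\tau^{-d}Qx)$ satisfies
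\begin{equation}\label{strict}
-\Delta_mv=\tau^{d(q-m)-p-\sigma}\,v^p|\nabla v|^q=\tau\,v^p|\nabla v|^q.
\end{equation}
Set
\[
G(\tau,r)=\frac{\tau M(\tau^{-d}r)}{\mu(r)}.
\]
We claim that $G<1$ in $(0,1)\times(0,\infty)$. Letting $\tau\to1$, this gives $M\le\mu$, which proves the theorem.

Suppose that $G(\tau_1,r_1)\ge1$, and let $\Sigma=\{(\tau,r):\tau\le\tau_1,\ G(\tau,r)\ge1\}$. Since $\mu$ is nonincreasing, $G(\tau,r)\le\tau H(\tau^{-d}r)$. So on $\Sigma$ we have $\tau\ge1/\sup H$ and $H(\tau^{-d}r)\ge1/\tau_1>1$. By Lemma \ref{ratio}, $\Sigma$ is a nonempty compact subset of $(0,1)\times(0,\infty)$. Take $(\tau,r)\in\Sigma$ with $\tau$ minimal. By continuity, $G(\tau,\cdot)\le1$ and $G(\tau,r)=1$.

Choose $x_0$ with $|x_0|=r$ and $u(x_0)=\mu(r)$. Then choose $Q$ such that $u(\tau^{-d}Qx_0)=M(\tau^{-d}r)$. The corresponding function $v$ satisfies $v\le u$ in $\R^N\setminus\{0\}$, and $v(x_0)=u(x_0)$. Moreover $\mu(r)=v(x_0)\le\tau u(0)<u(0)$. Hence $u-\mu(r)$ is nonnegative, $m$-superharmonic and not identically zero in $B_r\setminus\{0\}$. By the strong minimum principle and the boundary point lemma \cite{Va}, $\nabla u(x_0)\ne0$.

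Thus $\nabla v(x_0)=\nabla u(x_0)\ne0$, and both functions are of class $C^2$ near $x_0$. Since $D^2(u-v)(x_0)\ge0$, we have $-\Delta_mu(x_0)\le-\Delta_mv(x_0)$. By \eqref{eq} and \eqref{strict}, this means that
\[
u^p|\nabla u|^q\le\tau\,u^p|\nabla u|^q\qquad\text{at }x_0,
\]
which is impossible because $\tau<1$.
\end{proof}

\end{document}
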